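# Chirality quantum phase transition in the three-dimensional Dirac oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar Dirac oscillator reverses its chirality at a critical magnetic field. We locate and characterize this transition in the full three-dimensional problem, with three arbitrary oscillator frequencies and a uniform field in any direction. The essential spectrum, the density of states and the critical field follow exactly from one quadratic function on the unit sphere. The gap is obtained in closed form when the field lies along the stiffest axis, which includes the isotropic oscillator. In contrast with the planar case, the gap never reopens, and the two chiralities coexist above the critical field, with an order parameter that grows continuously. A strong anisotropy brings the critical field below its planar value.

## I. Introduction

A quantum phase transition is a non-analytic change in the low-energy properties of a system as a coupling is varied. Few models allow such a change to be followed exactly. A relativistic one-particle example was found by Bermudez, Martin-Delgado and Luis [1], who placed a Dirac oscillator [2] of frequency $\omega$ in a uniform magnetic field. They wrote down the four-component Dirac equation and then restricted it to a plane. There the oscillator acts as a left-handed Anti-Jaynes-Cummings (AJC) coupling and the field as a right-handed Jaynes-Cummings (JC) coupling. The two cancel when half the cyclotron frequency, $\tilde\omega$, equals $\omega$. The gap closes at that single point and reopens with the opposite chirality.

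Here we drop both the restriction to a plane and the isotropy. We set $\hbar$, the mass and the speed of light to one, and absorb the charge into the field. The Hamiltonian is

$$
H=\boldsymbol\alpha\cdot(\boldsymbol\pi-i\beta\,\Omega\mathbf r)+\beta=\begin{pmatrix}1&Q^\dagger\\ Q&-1\end{pmatrix},\qquad Q=\boldsymbol\sigma\cdot\mathbf P,\quad \mathbf P=\boldsymbol\pi-i\Omega\mathbf r, \tag{1}
$$

with $\boldsymbol\pi=\mathbf p+\mathbf A$ and $\mathbf A=\frac12\mathbf B\times\mathbf r$. The real symmetric matrix $\Omega$ has eigenvalues $0<\omega_1\le\omega_2\le\omega_3$. The starting equation of Ref. [1] is the case $\Omega=\omega$, $B=|\mathbf B|=2\tilde\omega$.

Later work on the transition has treated planar models: their mapping onto an oscillator of reduced frequency [3], their order parameter [4], noncommutative deformations [5] and thermodynamics [6]. A solution of the isotropic three-dimensional problem was proposed in Ref. [7], but it discards the spin-flip terms, for instance by replacing $\mathbf L\cdot\mathbf S$ with $L_zS_z$. At weak field it gives isolated levels, whereas Eq. (1) has bands. To our knowledge, the phase diagram of Eq. (1) has not been determined.

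We show that it is governed by the function

$$
b(\boldsymbol\nu)=\operatorname{tr}\Omega-\boldsymbol\nu\cdot\Omega\boldsymbol\nu-\mathbf B\cdot\boldsymbol\nu,\qquad|\boldsymbol\nu|=1, \tag{2}
$$

whose minimum and maximum we call $b_-$ and $b_+$. In Sec. II we associate a planar JC or AJC Hamiltonian with each direction $\boldsymbol\nu$. In Sec. III we find the energy bands and prove that the system is gapped if and only if $b_->0$. Section IV gives the exact gap, Eq. (17), and the density of states, Eq. (19). In Sec. V we derive the critical field, the order parameter and its exponents. Two estimates are proved in the appendices.

## II. Mapping onto a family of JC and AJC Hamiltonians

### A. The ground level

Hermitian matrix operators of first degree in $\mathbf r$ and $\mathbf p$ are essentially self-adjoint on Schwartz functions, because Hermite functions are analytic vectors. We do all algebra on that domain.

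The form (1) is supersymmetric [8], so the spectrum lies in $|E|\ge1$. The eigenspaces at $E=1$ and $E=-1$ are $\ker Q$ and $\ker Q^\dagger$. An energy with $|E|>1$ is in the spectrum exactly when $E^2-1$ is in that of $QQ^\dagger$.

Take the $z$ axis along $\mathbf B$ and let $\Phi=\frac12\mathbf r\cdot\Omega\mathbf r$. Since $Q=e^{-\Phi}\,\boldsymbol\sigma\cdot\boldsymbol\pi\,e^{\Phi}$, the spinors

$$
(x-iy)^l\,e^{-B(x^2+y^2)/4-\Phi}\,|{\downarrow}\rangle,\qquad l=0,1,\dots, \tag{3}
$$

lie in $\ker Q$. The lowest positive level is thus always $E=1$, and it is infinitely degenerate.

If $Q^\dagger\psi=0$, then $e^{-\Phi}\psi$ is a normalizable zero mode of $\boldsymbol\sigma\cdot\boldsymbol\pi$. None exists, because $(\boldsymbol\sigma\cdot\boldsymbol\pi)^2\ge p_z^2$. Hence $\ker Q^\dagger=0$, and the gap above the ground level is

$$
\Delta=\sqrt{1+F}-1,\qquad F=\inf_\psi\frac{\|Q^\dagger\psi\|^2}{\|\psi\|^2}. \tag{4}
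$$

### B. Displacements in phase space

For $\boldsymbol\zeta=\mathbf k-i\Omega\mathbf q\in\mathbb C^3$, define $(U_\zeta\psi)(\mathbf r)=e^{i(\mathbf k-\mathbf A(\mathbf q))\cdot\mathbf r}\psi(\mathbf r-\mathbf q)$. Then

$$
U_\zeta^\dagger\mathbf PU_\zeta=\mathbf P+\boldsymbol\zeta,\qquad H_\zeta:=U_\zeta^\dagger HU_\zeta=H+V_\zeta, \tag{5}
$$

where $V_\zeta$ is a constant $4\times4$ matrix. Choose an orthonormal frame $\mathbf e_1,\mathbf e_2,\boldsymbol\nu=\mathbf e_1\times\mathbf e_2$ such that

$$
\Omega\mathbf q=\lambda\mathbf e_1,\qquad \mathbf k=\kappa_1\mathbf e_1+(\lambda+\kappa_2)\mathbf e_2,\qquad\lambda\ge0,\quad\lambda+\kappa_2\ge0,
$$

and put $\kappa=\kappa_1+i\kappa_2$. In the spin basis adapted to this frame,

$$
Q+\boldsymbol\sigma\cdot\boldsymbol\zeta=\begin{pmatrix}\boldsymbol\nu\cdot\mathbf P&(\mathbf e_1-i\mathbf e_2)\cdot\mathbf P+\bar\kappa-2i\lambda\\ a+\kappa&-\boldsymbol\nu\cdot\mathbf P\end{pmatrix},\qquad a=(\mathbf e_1+i\mathbf e_2)\cdot\mathbf P. \tag{6}
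$$

Let $\Pi$ project onto the upper spin-up and lower spin-down components. It commutes with $V_\zeta$. The eigenvalues of $V_\zeta$ are $\pm|\kappa|$ on the range of $\Pi$ and $\pm|\kappa+2i\lambda|$ on its complement, and

$$
|\kappa+2i\lambda|\ge|\boldsymbol\zeta|\ge|\kappa|. \tag{7}
$$

The projected Hamiltonian does not depend on $\lambda$:

$$
h=\Pi H_\zeta\Pi=\begin{pmatrix}1&(a+\kappa)^\dagger\\ a+\kappa&-1\end{pmatrix}. \tag{8}
$$

From $[P_j,P_k^\dagger]=2\Omega_{jk}-i\epsilon_{jkl}B_l$ we get $[a,a^\dagger]=2b(\boldsymbol\nu)$. For $b\ne0$, therefore, $h$ involves one bosonic mode $c$, and the other two modes are spectators. With $E_n(b)=\sqrt{1+2n|b|}$, $n\ge1$, there are two cases:

- **Left-handed directions, $b>0$.** Here $a+\kappa=\sqrt{2b}\,c$, and $h$ is an AJC Hamiltonian with levels $+1$ and $\pm E_n(b)$.
- **Right-handed directions, $b<0$.** Here $a+\kappa=\sqrt{2|b|}\,c^\dagger$, and $h$ is a JC Hamiltonian with levels $-1$ and $\pm E_n(b)$.

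For $\Omega=\omega$ and $\boldsymbol\nu$ along the field, $b=2(\omega-\tilde\omega)$ and $h$ is the model of Ref. [1].

### C. Decoupling

At fixed $\mathbf q$, the condition $\kappa=0$ defines a ring of radius $\lambda$ in momentum space. The idea of attaching a planar Landau problem to each point of such a ring is known from nodal-line semimetals [9–11]. We need it as an exact limit. For a fixed frame, fixed $\kappa$, and any continuous $g$ vanishing at infinity,

$$
g(H_\zeta)\longrightarrow g(h)\,\Pi\quad\text{strongly as }\lambda\to\infty. \tag{9}
$$

To prove this, write $H_\zeta=H'+2\lambda J$ with $H'$ independent of $\lambda$. By Eq. (6), the constant matrix $J$ obeys $J\Pi=\Pi J=0$ and $J^2=1-\Pi$. For Schwartz spinors with $\Pi f=f$ and $\Pi f'=0$,

$$
(H_\zeta\pm i)\Big(f-\frac{JH'f}{2\lambda}\Big)=(h\pm i)f+O(\lambda^{-1}),\qquad (H_\zeta\pm i)\frac{Jf'}{2\lambda}=f'+O(\lambda^{-1}).
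$$

The vectors $(h\pm i)f+f'$ are dense, and the resolvents have norm at most one. Hence $(H_\zeta\pm i)^{-1}\to(h\pm i)^{-1}\Pi$ strongly. The Stone–Weierstrass theorem extends this to Eq. (9).

## III. Energy bands at weak and strong field

The essential spectrum is what remains of the spectrum when isolated levels of finite degeneracy are removed. If $E$ lies outside it, there is a $g$ with $g(E)\neq0$ for which $g(H)$ is compact. Since $U_\zeta f\to0$ weakly as $\lambda\to\infty$, Eq. (9) gives $g(h)=0$. Thus $E$ is not in the spectrum of any $h$. The converse inclusion, up to closure, is proved in Appendix A, and so

$$
\operatorname{spec}_{\rm ess}H=\overline{\bigcup_{\text{frames},\,\kappa}\operatorname{spec}h}. \tag{10}
$$

The function $b$ takes every value in $[b_-,b_+]$. Also $b_+>0$, because $b(\boldsymbol\nu)+b(-\boldsymbol\nu)>0$. Only two regimes are therefore possible.

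### A. Weak field, $b_->0$

Every direction is left-handed, and

$$
\operatorname{spec}_{\rm ess}H=\{1\}\cup\bigcup_{n\ge1}\pm\Big[\sqrt{1+2nb_-},\ \sqrt{1+2nb_+}\Big]. \tag{11}
$$

This shows that $F\le2b_-$. If $F$ vanished, the spectrum would accumulate at $-1$, since $\ker Q^\dagger=0$. Equation (11) excludes this. Hence $0<F\le2b_-$, and the system is gapped.

For $\Omega=\omega$ and $B=0$, the bands shrink to the known infinitely degenerate levels $E^2=1+4n\omega$ [2].

### B. Strong field, $b_-\le0$

Now $b$ takes every value in $(0,b_+]$, so the numbers $2nb$ fill the positive axis. Therefore

$$
\operatorname{spec}H=(-\infty,-1]\cup[1,\infty),\qquad\Delta=0. \tag{12}
$$

The whole regime is gapless, in contrast with the planar model.

## IV. Exact gap and density of states

Equation (11) leaves room for isolated levels below the first band. We now exclude them when the field lies along the stiffest axis.

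### A. Isotropic oscillator

Let $\Omega=\omega$. In this subsection $\mathbf B(\mathbf r)$ may be any smooth magnetic field. We use the gauge $\mathbf A=\int_0^1t\,\mathbf B(t\mathbf r)\,dt\times\mathbf r$, in which $\mathbf r\cdot\mathbf A=0$. Write $\mathbf n=\mathbf r/r$ and $\mathbf B_\perp=\mathbf B-(\mathbf n\cdot\mathbf B)\mathbf n$, and define

$$
D=\partial_r+\frac1r,\qquad K=1+\boldsymbol\sigma\cdot(\mathbf r\times\boldsymbol\pi),\qquad W=\frac Kr+\omega r .
$$

On smooth spinors with compact support away from the origin, $D$ is antisymmetric, while $W$ is symmetric and commutes with $r$. The Pauli algebra gives

$$
(\boldsymbol\sigma\cdot\mathbf n)\,Q^\dagger=-i(D-W).
$$

Since $\mathbf r\times\mathbf A=\int_0^r s\,\mathbf B_\perp(s\mathbf n)\,ds$, we have $[D,K]=r\,\boldsymbol\sigma\cdot\mathbf B_\perp$. It follows that

$$
[D,W]+\frac Wr=2\omega+\boldsymbol\sigma\cdot\mathbf B_\perp. \tag{13}
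$$

For symmetric $X$,

$$
\|(D\mp X)\psi\|^2=\|D\psi\|^2+\|X\psi\|^2\pm\langle\psi,[D,X]\psi\rangle .
$$

Take the upper sign with $X=W$ and subtract the lower sign with $X=W-1/r$. The terms in $1/r^2$ cancel, and twice the expectation value of (13) remains:

$$
\|Q^\dagger\psi\|^2=\Big\|\Big(D+W-\frac1r\Big)\psi\Big\|^2+\langle\psi,(4\omega+2\boldsymbol\sigma\cdot\mathbf B_\perp)\psi\rangle. \tag{14}
$$

In three dimensions, test functions that vanish near a point are $H^1$-dense among all test functions. The latter form a core for Dirac operators with smooth potentials [8]. Hence

$$
F\ge4\omega-2\sup_{\mathbf r}|\mathbf B_\perp|. \tag{15}
$$

No field with $\sup|\mathbf B_\perp|<2\omega$ can close the gap, whatever its shape.

At zero field, Eq. (15) is a known Carleman inequality [12–14]. The tangential field $\mathbf B_\perp$ plays a similar role in magnetic virial identities [15].

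### B. Anisotropic oscillator

We return to a fixed uniform field and regard $F$ as a function of $\Omega$. For a real unit vector $\mathbf e$ and $t>0$, let $\Omega'=\Omega+t\,\mathbf e\mathbf e^T$. We claim that

$$
F(\Omega)\le F(\Omega')\le F(\Omega)+2t. \tag{16}
$$

Introduce an auxiliary coordinate $w$, with annihilation operator $d=(tw+ip_w)/\sqrt{2t}$, and set

$$
\boldsymbol\pi'=\boldsymbol\pi+\mathbf e\,p_w,\qquad\mathbf r'=\Omega'^{-1}(\Omega\mathbf r+t\,\mathbf e\,w).
$$

These obey $[r_j',r_k']=0$, $[r_j',\pi_k']=i\delta_{jk}$ and $[\pi_j',\pi_k']=-i\epsilon_{jkl}B_l$. Thus $\mathbf r'$ and $\boldsymbol\pi'-\mathbf A(\mathbf r')$ are three canonical pairs. They can be completed to a linear canonical transformation, which is implemented by a unitary that preserves Schwartz space [16]. Consequently

$$
T=\boldsymbol\sigma\cdot(\boldsymbol\pi'+i\Omega'\mathbf r')=Q^\dagger+i\sqrt{2t}\,(\boldsymbol\sigma\cdot\mathbf e)\,d^\dagger
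$$

is unitarily equivalent to $Q^\dagger(\Omega')\otimes1$, and $F(\Omega')=\inf\|T\Psi\|^2/\|\Psi\|^2$.

For $\Psi=\psi\otimes|0\rangle$ we find $\|T\Psi\|^2=\|Q^\dagger\psi\|^2+2t\|\psi\|^2$. This is the upper bound in (16).

For the lower bound, expand in coherent states of $d$, writing $\Psi_\alpha=\langle\alpha|\Psi\rangle$:

$$
\|T\Psi\|^2=\int\frac{d^2\alpha}{\pi}\,\big\|\big(Q^\dagger+i\sqrt{2t}\,\bar\alpha\,\boldsymbol\sigma\cdot\mathbf e\big)\Psi_\alpha\big\|^2 .
$$

By Eq. (5), the operator in the integrand is unitarily equivalent to $Q^\dagger$ for each $\alpha$. The integral is therefore at least $F(\Omega)\|\Psi\|^2$, which proves (16).

Applying (16) along two principal axes, and then (15), gives

$$
F(\omega_1,\omega_2,\omega_3)\ge F(\omega_1,\omega_2,\omega_2)\ge F(\omega_2,\omega_2,\omega_2)-2(\omega_2-\omega_1)\ge2(\omega_1+\omega_2-B).
$$

This holds for every direction of the field. If $\mathbf B$ vanishes or lies along an axis of frequency $\omega_3$, then $b_-=\omega_1+\omega_2-B$, and the lower bound meets the upper bound of Sec. III. In that case

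$$
\boxed{\ \Delta=\sqrt{1+2(\omega_1+\omega_2-B)_+}-1\ } \tag{17}
$$

where $x_+=\max(x,0)$.

At $B=0$, the value $F=2(\omega_1+\omega_2)$ is the sharp constant in the weighted $L^2$ estimate for the three-dimensional Dirac operator with an arbitrary Gaussian weight. Ren and Zhang [14] obtained the sharp constant for the isotropic Gaussian and treated small anisotropic perturbations of it.

### C. Density of states

For $b\ne0$, the planar density of states per unit area, tested against a function $g$, is

$$
\rho_b(g)=\frac{|b|}{2\pi}\Big\{g(\operatorname{sgn}b)+\sum_{n\ge1}\big[g(E_n(b))+g(-E_n(b))\big]\Big\}. \tag{18}
$$

Let $\chi_R$ be the indicator function of the ellipsoid $|\Omega\mathbf r|\le R$. We show that for every continuous $g$ that is $O(E^{-4})$ at infinity,

$$
\boxed{\ \lim_{R\to\infty}\frac{\det\Omega}{\pi R^4}\operatorname{Tr}\big[\chi_R\,g(H)\,\chi_R\big]=\int\frac{d^2\nu}{4\pi}\,\rho_{b(\boldsymbol\nu)}(g)\ } \tag{19}
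$$

It suffices to take $g\ge0$. Fix a smooth normalized function $\varphi$ supported in $|\Omega\mathbf r|\le1$, and let $\varphi_s$ be its products with four orthonormal constant spinors. By Plancherel's theorem,

$$
\tau(\mathbf q):=\operatorname{Tr}\big[g(H)^{1/2}|\varphi(\mathbf r-\mathbf q)|^2g(H)^{1/2}\big]=\sum_s\int\frac{d^3k}{(2\pi)^3}\langle\varphi_s,g(H_\zeta)\varphi_s\rangle .
$$

Here $d^3k=(\lambda+\kappa_2)\,d^2\kappa\,d\theta$, where $\theta$ is the angle of $\boldsymbol\nu$ around $\mathbf e_1$. Appendix B shows that

$$
\langle\varphi_s,g(H_\zeta)\varphi_s\rangle\le C(1+|\kappa|)^{-4} \tag{20}
$$

uniformly in $\boldsymbol\zeta$. Hence $\tau\le C'(1+\lambda)$, and dominated convergence with Eq. (9) gives

$$
\lim_{\lambda\to\infty}\frac{\tau}{\lambda}=\int\frac{d\theta\,d^2\kappa}{(2\pi)^3}\sum_s\langle\varphi_s,g(h)\Pi\varphi_s\rangle .
$$

On the circle $\boldsymbol\nu\perp\mathbf e_1$, $b$ is a nonzero trigonometric polynomial, so its zeros can be ignored. Changing $\kappa$ conjugates $h$ by a displacement $\mathcal D(\alpha)$ of the mode $c$, with $d^2\kappa=2|b|\,d^2\alpha$. The identity $\int d^2\alpha\,\mathcal D^\dagger X\mathcal D=\pi\operatorname{Tr}X$ then evaluates the sum over $s$ and the integral over $\kappa$ as $(2\pi)^2\rho_b(g)$. Thus

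$$
\lim_{\lambda\to\infty}\frac\tau\lambda=\int\frac{d\theta}{2\pi}\,\rho_{b(\boldsymbol\nu)}(g).
$$

Now integrate $\tau$ over $|\Omega\mathbf q|\le R$, using $d^3q=\lambda^2d\lambda\,d^2e_1/\det\Omega$. Averaging over $\mathbf e_1$ and $\theta$ makes $\boldsymbol\nu$ uniform on the sphere. This gives the asymptotics (19) for $\operatorname{Tr}[g(H)^{1/2}w_R\,g(H)^{1/2}]$, where $w_R=\chi_R*|\varphi|^2$. The inequalities $w_{R-1}\le\chi_R\le w_{R+1}$ complete the proof.

As a check, take $\Omega=\omega$ and $B=0$. The ground level has $2l+2$ states for each orbital quantum number $l$, concentrated at $\omega r^2\simeq l$. About $R^4/\omega^2$ of them lie in the ball $\omega r\le R$, as Eq. (19) requires.

## V. The chirality transition in three dimensions

### A. Critical field and closing of the gap

By Sec. III, the gapped phase is the convex set of fields with $\mathbf B\cdot\boldsymbol\nu<\operatorname{tr}\Omega-\boldsymbol\nu\cdot\Omega\boldsymbol\nu$ for all $\boldsymbol\nu$. Along each direction $\hat{\mathbf B}$ the gap therefore closes once, at

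$$
\boxed{\ B_c=\min_{\hat{\mathbf B}\cdot\boldsymbol\nu>0}\frac{\operatorname{tr}\Omega-\boldsymbol\nu\cdot\Omega\boldsymbol\nu}{\hat{\mathbf B}\cdot\boldsymbol\nu}\ } \tag{21}
$$

**Isotropic oscillator.** Here $b=2(\omega-\tilde\omega\nu_z)$, and the critical point is $\tilde\omega=\omega$, as in the plane. Below it, $\Delta=\sqrt{1+4(\omega-\tilde\omega)}-1$, which vanishes linearly. By Eq. (11), bands $n$ and $n+1$ merge at $\tilde\omega/\omega=1/(2n+1)$. The transition is thus the last of a sequence of closings, at $\tilde\omega/\omega=\dots,\frac17,\frac15,\frac13,1$.

**Field along a principal axis.** Let $\Omega=\operatorname{diag}(\omega_x,\omega_y,\omega_z)$, with $\omega_x\ge\omega_y$ and $\mathbf B$ along $z$. Then

$$
b=\omega_y+\omega_z-B\nu_z+(\omega_x-\omega_z)\nu_z^2+(\omega_x-\omega_y)\nu_y^2. \tag{22}
$$

The minimum in (21) is attained with $\nu_y=0$, and

$$
B_c=\begin{cases}\omega_x+\omega_y,&\omega_x\le\omega_y+2\omega_z,\\[2pt] 2\sqrt{(\omega_x-\omega_z)(\omega_y+\omega_z)},&\omega_x\ge\omega_y+2\omega_z.\end{cases} \tag{23}
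$$

The first line is the planar value. For $\omega_x>\omega_y+2\omega_z$ the critical field is strictly smaller. The chirality then reverses first in two tilted planes, with $\nu_z^2=(\omega_y+\omega_z)/(\omega_x-\omega_z)$.

### B. Order parameter

The chirality of a planar problem is recorded by its unpaired level, which lies at $+1$ for AJC and at $-1$ for JC. The limiting density of states (19) has point masses at these two energies, with weights

$$
N_\pm=\frac1{2\pi}\int\frac{d^2\nu}{4\pi}\,\big(\pm b(\boldsymbol\nu)\big)_+,\qquad N_+-N_-=\frac{\operatorname{tr}\Omega}{3\pi}. \tag{24}
$$

Since $-1$ is never an eigenvalue, $N_-$ counts states whose energies approach $-1$ as the volume grows.

We take as order parameter the right-handed fraction $\eta=N_-/(N_++N_-)$. It vanishes for $B\le B_c$ and is positive for $B>B_c$. Because $N_+-N_-$ is positive and independent of the field, $\eta<\frac12$ always. The strong-field phase is therefore a phase of coexistence, and a purely right-handed phase does not occur.

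For the isotropic oscillator with $\tilde\omega\ge\omega$,

$$
N_\pm=\frac{(\tilde\omega\pm\omega)^2}{4\pi\tilde\omega},\qquad\eta=\frac{(\tilde\omega-\omega)^2}{2(\tilde\omega^2+\omega^2)}. \tag{25}
$$

In the plane, the corresponding fraction jumps from 0 to 1.

For a field along a principal axis, put $\varepsilon=B-B_c>0$, so that $b=b|_{B_c}-\varepsilon\nu_z$. Equation (22) gives two cases:

- **Generic case, $\omega_x\ne\omega_y+2\omega_z$.** The zeros of $b|_{B_c}$ are nondegenerate minima. The region $b<0$ has area and depth of order $\varepsilon$, so $\eta\propto\varepsilon^2$.
- **Multicritical case, $\omega_x=\omega_y+2\omega_z$.** Now $b|_{B_c}=(\omega_y+\omega_z)(1-\nu_z)^2+2\omega_z\nu_y^2$. The region has widths of order $\varepsilon^{1/4}$ in $\nu_x$ and $\varepsilon^{1/2}$ in $\nu_y$, so $\eta\propto\varepsilon^{7/4}$.

### C. Fluctuations and entanglement

The planar critical state survives inside the three-dimensional ground level. For $\Omega=\omega$ and $\tilde\omega<\omega$, the upper spinor

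$$
\psi_0\propto\exp\Big[-\tfrac12(\omega-\tilde\omega)(x^2+y^2)-\tfrac12\omega z^2\Big]\,|{\uparrow}\rangle \tag{26}
$$

is annihilated by $P_z$ and $P_x+iP_y$, and hence by $Q$. It is the squeezed vacuum of Ref. [1] times an axial Gaussian. Its transverse width $[2(\omega-\tilde\omega)]^{-1/2}$ diverges at the critical point, and the gap closes as the inverse square of this length.

Each circular mode of frequency $\omega$ is left in a thermal state with mean occupation $\tilde\omega^2/[4\omega(\omega-\tilde\omega)]$. The entanglement entropy between the two modes is therefore $-\log(1-\tilde\omega/\omega)+O(1)$. These divergences concern only part of the ground level, since the states (3) remain localized at every field.

## VI. Conclusions

We have determined the phase diagram of the three-dimensional Dirac oscillator for every anisotropy and every uniform magnetic field, with all spin-flip terms retained. Its bands and density of states are those of planar JC and AJC models taken over all orientations. The transition occurs when the first orientation reverses its chirality. Some orientation is critical at every larger field, which is why the gap stays closed and the chiralities coexist.

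Two points remain open. When the field is not along the stiffest axis, the critical field is exact, but for the gap we have only $F>0$ and $2(\omega_1+\omega_2-B)\le F\le2b_-$. We have also not determined the spectral type inside the bands or the isolated levels between them.

## Appendix A: Completeness of the bands

We prove that the left side of Eq. (10) is contained in the right side. This is an instance of the limit-operator principle in phase space [17], for which we give a direct argument.

Let $E\in\operatorname{spec}_{\rm ess}H$. Choose normalized Schwartz spinors $\psi_j\to0$ weakly, with $\|(H-E)\psi_j\|\to0$. For a Hilbert–Schmidt operator $X$ on $L^2(\mathbb R^3)$, the orthogonality relations for displacements [16] read

$$
\int d\zeta\,\|XU_\zeta^\dagger\psi\|^2=\|X\|_{\rm HS}^2\|\psi\|^2,\qquad d\zeta=\frac{d^3q\,d^3k}{(2\pi)^3}. \tag{A1}
$$

Let $\Gamma\propto e^{-\mathbf r^2/L^2}e^{-\mathbf p^2/L^2}$ have unit Hilbert–Schmidt norm. Since $\|u(\mathbf r)v(\mathbf p)\|_{\rm HS}=(2\pi)^{-3/2}\|u\|\|v\|$, its commutators with $\mathbf r$ and $\mathbf p$ have Hilbert–Schmidt norm $O(1/L)$. Put $f=\Gamma U_\zeta^\dagger\psi_j$. As $\Gamma$ commutes with $V_\zeta$,

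$$
(H_\zeta-E)f=\Gamma U_\zeta^\dagger(H-E)\psi_j+[H,\Gamma]U_\zeta^\dagger\psi_j .
$$

Let $\delta>0$ and $\Lambda=1+\mathbf r^2+\mathbf p^2$. By (A1), we can fix $L$ so that for all large $j$,

$$
\int d\zeta\,\|f\|^2=1,\qquad\int d\zeta\,\|(H_\zeta-E)f\|^2\le\delta^2,\qquad\int d\zeta\,\|\Lambda f\|^2=M^2,
$$

where $M=\|\Lambda\Gamma\|_{\rm HS}<\infty$. Because $\Gamma$ is compact, the contribution of any ball $|\boldsymbol\zeta|\le R$ to the first integral vanishes as $j\to\infty$. For every $R$ there are thus $j$ and $|\boldsymbol\zeta|>R$ with $f\ne0$ and

$$
\delta^{-2}\|(H_\zeta-E)f\|^2+M^{-2}\|\Lambda f\|^2\le4\|f\|^2 .
$$

Normalize this $f$. Since $\|Hf\|^2\le C\langle f,\Lambda f\rangle$, both $\|Hf\|$ and $\|V_\zeta f\|$ are bounded independently of $R$. By Eq. (7), $f'=(1-\Pi)f$ has norm $O(1/R)$. Hence $\|Hf'\|^2\le C\|f'\|\|\Lambda f\|\to0$ as $R\to\infty$. Finally,

$$
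(h-E)\Pi f=\Pi(H_\zeta-E)f-\Pi Hf' .
$$

The distance from $E$ to the spectrum of this $h$ is therefore at most $2\delta+o(1)$. As $\delta$ is arbitrary, Eq. (10) follows.

## Appendix B: Decay away from the ring

We have $\|H_\zeta^{-1}\|\le1$ and $\langle\varphi_s,g(H_\zeta)\varphi_s\rangle\le C\|H_\zeta^{-2}\varphi_s\|^2$. To prove Eq. (20), it is enough to show that $\|H_\zeta^{-2}\varphi_s\|=O(|\kappa|^{-2})$.

By Eq. (7), $\|V_\zeta^{-1}\|=1/|\kappa|$. For a Schwartz spinor $f$,

$$
H_\zeta^{-1}f=V_\zeta^{-1}f-H_\zeta^{-1}HV_\zeta^{-1}f. \tag{B1}
$$

Since $V_\zeta^{-1}$ is a constant matrix, $\|H_\zeta^{-1}f\|\le C/|\kappa|$ uniformly for $f$ in any bounded subset of Schwartz space. Equation (B1) also gives

$$
H_\zeta^{-2}\varphi_s=H_\zeta^{-1}V_\zeta^{-1}\varphi_s-H_\zeta^{-2}HV_\zeta^{-1}\varphi_s .
$$

The spinors $|\kappa|V_\zeta^{-1}\varphi_s$ and $|\kappa|HV_\zeta^{-1}\varphi_s$ stay in such a bounded subset. Both terms are therefore $O(|\kappa|^{-2})$.
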